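\documentclass[aps,prd,twocolumn,floatfix,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\xb}{\bar{x}}
\newcommand{\hb}{\bar{h}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Sharp bounds on the spatial distribution of mass within pseudoscalar mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mass and charge distributions of a pseudoscalar meson are compared for arbitrary quark-antiquark light-front wave functions, factorized or not. We obtain the exact range of the squared ratio of radii, $\R_0=(r_M/r_E)^2$, that is compatible with a given valence distribution function and a given slope and curvature of the electromagnetic form factor. It supersedes the interval $1/2\le\R_0\le1$, whose lower end fails without factorization. The exact range allowed by the quark and antiquark form factors alone is also found. Among superpositions of Gaussians, its lower end is attained by the exponential representation of the generalized parton distribution, whose forward limit is then fixed by the form factors. In isospin-symmetric systems, mass is shown to be more concentrated than charge at every transverse distance. With a current pion distribution function and a monopole form factor, every superposition of Gaussians obeys $0.60\le\R_0\le0.88$. With the dispersive slope and curvature, every two-body wave function obeys $r_M^\pi>0.40$\,fm.
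\end{abstract}

\maketitle

\section{Introduction}

Most of the mass of visible matter emerges from the strong interaction, and explaining how remains a central task for quantum chromodynamics (QCD)\,\cite{Gross,Roberts}. Part of that task is to establish where the mass resides inside a hadron. The location of charge is known from electromagnetic form factors (EFFs), but the corresponding gravitational form factors (GFFs) can only be reached indirectly. Generalized parton distributions (GPDs) tie the two together\,\cite{Ji,Polyakov}. Their forward limit is the distribution function (DF), their two lowest moments are the EFF and the GFF, and at zero skewness they define a density in impact parameter space\,\cite{Burkardt,Diehl02}. Pseudoscalar mesons are the simplest testing ground. At the hadron scale, $\zeta_H$, they are described by a dressed quark and antiquark, so a single light-front wave function (LFWF) underlies all of these quantities.

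Much has been learned from particular LFWFs. Factorizing the longitudinal and transverse dependences turns the mass-to-charge ratio $\R_0=(r_M/r_E)^2$ of a pion-like system into a quotient of DF moments\,\cite{Raya21}. On that basis, Ref.\,\cite{Xu23} extracted $\R_0^\pi=0.62(5)$ from data, showed that the GFF is harder than the EFF, and derived
\begin{equation}
\label{eq:old}
\tfrac12\le\R_0\le1\,.
\end{equation}
The exponential representation scheme (ERS) of Ref.\,\cite{ERS} gives $\R_0^\pi=0.67(2)$, extends the analysis to open-flavor and heavy mesons, and finds mass to be more compact than charge in every case studied. It also stresses that the lower end of Eq.\,\eqref{eq:old} relies on factorization. Holographic GPDs\,\cite{deTeramond,Wang} and recent non-separable \emph{Ans\"atze}\,\cite{Raya26,Xu26} lead to similar conclusions, with Eq.\,\eqref{eq:old} still serving as the benchmark. Each of these works selects a family of wave functions or GPDs. None determines how far the mass distribution can vary when the measured inputs are held fixed. We answer that question here by optimizing over all two-body LFWFs. The tools are classical, namely convex duality and rearrangement\,\cite{Hoeffding,Cambanis,LiebLoss}; to our knowledge, the resulting ranges are new.

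The paper is arranged as follows. Section\,\ref{sec:scheme} sets up the two-body representation and compares the charge and mass distributions. Section\,\ref{sec:range} derives the exact ranges of $\R_0$, the main result being Eq.\,\eqref{eq:main}. Limiting cases are worked out in Section\,\ref{sec:cases}, and the $\pi$, $K$ and $D$ mesons are discussed in Section\,\ref{sec:mesons}. Section\,\ref{sec:summary} contains a summary.

\section{The two-body representation}
\label{sec:scheme}

Consider a meson $q\hb$ whose constituents have charges $e_q,e_{\hb}>0$, with $e_q+e_{\hb}=1$. Our one physical assumption is that of Refs.\,\cite{Raya21,Xu23,ERS}: at $\zeta_H$, the zero-skewness GPDs are the overlap of a two-body LFWF\,\cite{Overlap}.

\subsection{Light-front wave functions}

Let $x$ and $\xb=1-x$ be the momentum fractions of the quark and antiquark, and $r$ their transverse separation. Fourier transform the LFWF in $k_\perp$, square it and sum over helicities. The result is a normalized probability density $\mathcal P(x,r)$, in terms of which\,\cite{Diehl02}
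\begin{align}
H^q(x,\Delta^2)&=\int d^2r\,\mathcal P(x,r)\,J_0(\Delta\,\xb r)\,,\nonumber\\
H^{\hb}(\xb,\Delta^2)&=\int d^2r\,\mathcal P(x,r)\,J_0(\Delta\,x r)\,.
\label{eq:overlap}
\end{align}
The constituents thus lie at distances $b_q=\xb r$ and $b_{\hb}=xr$ from the center of transverse momentum. Conversely, any such density derives from a LFWF, for instance $\sqrt{\mathcal P}$. Averages over $\mathcal P$ are denoted by $\av{\cdot}$. Whenever the DF, $q(x)=H^q(x,0)$, is prescribed, it is taken to be continuous and positive on $(0,1)$.

In the isospin-symmetric case, $\mathcal P(x,r)=\mathcal P(\xb,r)$. The two flavor form factors then coincide, and we set $e_q=e_{\hb}=1/2$. All extremal wave functions constructed below respect this symmetry when their inputs do.

It is useful to distinguish three classes of LFWFs. We say that $\mathcal P$ belongs to $\C_\nu$ if
\begin{equation}
\label{eq:classes}
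r^2=4\,s\,Z_\nu\,,
\end{equation}
where $s>0$ has an arbitrary joint distribution with $x$, and $Z_\nu$ is an independent gamma variable with shape $\nu$ and unit mean. Thus $\av{Z_\nu^2}=1+1/\nu$ and $Z_\infty=1$. The class $\C_\infty$ contains \emph{every} two-body LFWF. In $\C_1$, $\mathcal P$ is a positive superposition of Gaussians $e^{-r^2/4s}$, with arbitrary $x$-dependent weights. The class $\C_2$ consists of superpositions of $r^2e^{-r^2/2s}$. It contains $\C_1$, because $Z_1$ is distributed as $Z_2$ times an independent uniform variable on $(0,2)$.

These classes cover the common models. Suppose that, at each $x$, the helicity-0 amplitude is a superposition of functions $e^{-\tau k_\perp^2}$ with weights of one sign. Its Fourier transform and the square of that transform are then superpositions of Gaussians with the same property, so $\mathcal P\in\C_1$. This includes every multipole $[k_\perp^2+\mathcal M^2(x)]^{-n}$, as used in Ref.\,\cite{Xu26}. A helicity-1 amplitude equal to $k_1\pm ik_2$ times such a superposition contributes an extra factor $r^2$ to the density, so that $\mathcal P\in\C_2$. The multipole \emph{Ansatz} of Ref.\,\cite{Raya26} is of this type.

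The ERS is the subset of $\C_1$ in which $s=s(x)$ is a function of $x$:
\begin{gather}
H^q(x,\Delta^2)=q(x)\,e^{-\Delta^2\hat\phi^q(x)}\,,\nonumber\\
\hat\phi^q(x)=\xb^2s(x)\,,\qquad \hat\phi^{\hb}(\xb)=x^2s(x)\,.
\label{eq:ERS}
\end{gather}
Note that the quark and antiquark profile functions are not independent. Factorized models are those in which $s$ and $x$ are statistically independent.

\subsection{Form factors and radii}

The charge and mass averages of a function of the impact parameter are
\begin{align}
\av{f}_E&=\av{e_qf(b_q)+e_{\hb}f(b_{\hb})}\,,\nonumber\\
\av{f}_M&=\av{xf(b_q)+\xb f(b_{\hb})}\,.
\label{eq:averages}
\end{align}
In particular, $F=\av{J_0(\Delta b)}_E$ is the EFF and $\theta_2=\av{J_0(\Delta b)}_M$ is the mass GFF. Write
\begin{equation}
F(\Delta^2)=1-\tfrac16r_E^2\Delta^2+c\,\Delta^4+\dots\,,
\end{equation}
and define $r_M$ from the slope of $\theta_2$ in the same way. With $w_n(x):=e_q\xb^n+e_{\hb}x^n$, expanding the Bessel function gives
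\begin{gather}
r_E^2=6\av{w_2s}\,,\qquad r_M^2=6\av{x\xb s}\,,\nonumber\\
c=\tfrac14(1+1/\nu)\av{w_4s^2}\,.
\label{eq:radii}
\end{gather}
The expressions for the radii are known, see Ref.\,\cite{LiMarisVary}. The curvature will enter through
\begin{equation}
\label{eq:k}
k:=\frac{\av{w_4s^2}}{\av{w_2s}^2}=\frac{2\kappa}{1+1/\nu}\,,\qquad \kappa:=\frac{72\,c}{r_E^4}\,.
\end{equation}
A monopole has $\kappa=2$. Since $x\xb/w_2$ takes all values in $(0,\R_{\max}]$, where
\begin{equation}
\R_{\max}:=\frac{1}{2\sqrt{e_qe_{\hb}}}\,,
\end{equation}
one has $0<\R_0\le\R_{\max}$. In the isospin limit, this is the known upper bound $\R_0\le1$\,\cite{Raya21,ERS}.

\subsection{Charge and mass distributions}

Let $\mathcal S_E(b)$ and $\mathcal S_M(b)$ be the fractions of charge and mass lying outside a disk of radius $b$. From Eq.\,\eqref{eq:averages},
\begin{equation}
\label{eq:diff}
\mathcal S_E-\mathcal S_M=\av{(e_q-x)\left[\Theta(\xb r-b)-\Theta(xr-b)\right]}.
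\end{equation}
The square bracket is either zero or $\mathrm{sign}(1/2-x)$. The integrand can therefore be negative only for $x$ between $1/2$ and $e_q$, so that for every LFWF and every $b$,
\begin{equation}
\label{eq:excess}
\mathcal S_M(b)-\mathcal S_E(b)\le\int_{1/2}^{e_q}dx\,(e_q-x)\,q(x)\,.
\end{equation}
For physical quark charges, the right-hand side is at most $\max q/72$. It vanishes in the isospin limit.

In that limit there is also a bound from below. Let $X(u)$ be the inverse of $U(x)=\int_0^xdx'\,q(x')$, and define $\mathcal L(u):=2\int_0^udu'\,X(u')$. Then
\begin{equation}
\label{eq:local}
\mathcal L\big(\mathcal S_E(b)\big)\le\mathcal S_M(b)\le\mathcal S_E(b)\,.
\end{equation}
The left inequality is an instance of the bathtub principle\,\cite{LiebLoss}. For any variable $0\le y\le1$ with mean $u$,
\begin{equation}
[x-X(u)]\,[\,y-\Theta(X(u)-x)]\ge0\,.
\end{equation}
Averaging gives $\av{2xy}\ge\mathcal L(u)$, and it remains to choose $y=\Theta(b_q-b)$.

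Neither side of Eq.\,\eqref{eq:local} can be improved. The left one is approached when $r$ concentrates at a single value. The right one is approached when $\ln r$ is independent of $x$ and spread uniformly over a long interval, for then the bracket in Eq.\,\eqref{eq:diff} is rarely nonzero.

Suppose now that the DF is bell shaped, \emph{i.e.}, nondecreasing on $(0,1/2)$. Then $U$ is convex there, so $X(u)\ge u$ for $u\le1/2$, and $X(u)\le u$ beyond. Hence $\mathcal L(u)-u^2$ rises from zero and falls back to zero at $u=1$, which yields
\begin{equation}
\label{eq:square}
\mathcal S_E^2(b)\le\mathcal S_M(b)\le\mathcal S_E(b)\,.
\end{equation}
This is a pointwise counterpart of Eq.\,\eqref{eq:old} that needs no factorization. In $\C_1$, the same two arguments apply with $y=1-e^{-\Delta^2\xb^2s}$, which also increases with the distance $\xb\sqrt s$. They give
\begin{equation}
\label{eq:FFs}
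F\le\theta_2\le1-\mathcal L(1-F)\le F\,(2-F)
\end{equation}
for all $\Delta^2\ge0$, the last step holding for bell-shaped DFs. The first inequality was obtained for factorized LFWFs in Ref.\,\cite{Xu23}.

\section{Range of the mass-to-charge ratio}
\label{sec:range}

\subsection{Given the DF and the curvature}
\label{sec:main}

For real $t$, let $g_t(x):=x\xb-t\,w_2(x)$ and $[y]_+:=\max(y,0)$. The DF alone determines
\begin{equation}
\label{eq:D}
D_\pm(t):=\int_0^1dx\,q(x)\,\frac{[\pm g_t(x)]_+^2}{w_4(x)}\,,
\end{equation}
as well as $k_c:=1/\av{w_2^2/w_4}$. Our main result is that every LFWF in $\C_\nu$ has $k\ge k_c$ and
\begin{align}
\R_0&\ge\R_-(k):=\sup_t\left\{t-\sqrt{kD_-(t)}\right\},\nonumber\\
\R_0&\le\R_+(k):=\inf_t\left\{t+\sqrt{kD_+(t)}\right\},
\label{eq:main}
\end{align}
and that this range is exact. That is, for every $k>k_c$, each value in $(\R_-,\R_+)$ is realized by a LFWF in $\C_\nu$ with the prescribed DF, charge radius and curvature.

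To prove the bounds, choose units in which $\av{w_2s}=1$. Equations\,\eqref{eq:radii} and \eqref{eq:k}, the positivity of $s$ and the Cauchy-Schwarz inequality give
\begin{equation}
\pm(\R_0-t)=\av{\pm g_ts}\le\av{[\pm g_t]_+s}\le\sqrt{kD_\pm(t)}\,.
\end{equation}
In the same way, $1=\av{w_2s}^2\le k/k_c$.

For the converse, take $\R\in(\R_-,\R_+)$. Setting $t=0$ and $t=\R_{\max}$ in Eq.\,\eqref{eq:main} shows that $0<\R<\R_{\max}$. For any such $\R$, and with $h:=\alpha w_2+\beta x\xb$, define
\begin{equation}
\label{eq:dual}
\mathcal K(\R):=\max_{\alpha,\beta}\left\{2(\alpha+\beta\R)-\av{[h]_+^2/w_4}\right\}.
\end{equation}
The expression in braces is concave and continuously differentiable. It tends to $-\infty$ along every ray of the $(\alpha,\beta)$ plane. Indeed, if $h$ is positive somewhere, the quadratic term dominates. If not, then $\alpha+\beta\R<0$, because $x\xb/w_2$ takes values on both sides of $\R$. The maximum is therefore attained. Being a finite supremum of affine functions, $\mathcal K$ is convex and continuous on $(0,\R_{\max})$.

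At the maximum, introduce
\begin{equation}
\label{eq:extremal}
s_\R(x):=\frac{[\alpha w_2(x)+\beta x\xb]_+}{w_4(x)}\,.
\end{equation}
The stationarity conditions read $\av{w_2s_\R}=1$ and $\av{x\xb s_\R}=\R$. Consequently,
\begin{equation}
\av{[h]_+^2/w_4}=\av{w_4s_\R^2}=\av{hs_\R}=\alpha+\beta\R=\mathcal K(\R)\,.
\end{equation}
If $\beta=0$, this gives $\mathcal K=k_c<k$. Otherwise $h=\beta g_t$ with $t=-\alpha/\beta$, and $\R-t$ has the sign $\pm$ of $\beta$. Then
\begin{equation}
\mathcal K(\R)=\frac{(\alpha+\beta\R)^2}{\av{[h]_+^2/w_4}}=\frac{(\R-t)^2}{D_\pm(t)}<k\,,
\end{equation}
the last step following from $\R_-<\R<\R_+$. So $s_\R$ has the required radii and too little curvature.

Two adjustments complete the construction. First, to make $s$ strictly positive, replace $s_\R$ by $\tilde s=(1-\epsilon)s_{\R'}+\epsilon/\av{w_2}$, with $\R'$ chosen so that $\av{x\xb\tilde s}=\R$. Since $\R'\to\R$ as $\epsilon\to0$, the continuity of $\mathcal K$ keeps $\av{w_4\tilde s^2}<k$ for small $\epsilon$. Second, set $s=\tilde s(x)\,Y$, where $Y$ is an independent gamma variable with unit mean and $\av{Y^2}=k/\av{w_4\tilde s^2}$. This leaves the DF and both radii unchanged and raises the curvature to $k$. Equation\,\eqref{eq:classes} now defines a density $\mathcal P\in\C_\nu$, and hence a LFWF, with all the stated properties.

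Because $\mathcal K$ is finite, the range fills the whole of $(0,\R_{\max})$ as $k\to\infty$. The DF by itself therefore places no restriction on $\R_0$, and it is the curvature of the EFF that takes over the role of factorization.

A closed form follows if $[\pm g_t]_+$ is replaced by $|g_t|$ in Eq.\,\eqref{eq:D}. Optimizing over $t$ then gives
\begin{equation}
\label{eq:closed}
|\R_0-\R_c|\le\sigma\sqrt{k-k_c}\,,
\end{equation}
where
\begin{equation}
\R_c:=k_c\av{\frac{x\xb\,w_2}{w_4}},\qquad
\sigma^2:=\av{\frac{(x\xb)^2}{w_4}}-\frac{\R_c^2}{k_c}\,.
\end{equation}
The lower end is saturated by $s=[k_cw_2-g_{\R_c}\sqrt{k-k_c}/\sigma]/w_4$, provided that this function is nonnegative. It thus equals $\R_-(k)$ whenever
\begin{equation}
\label{eq:exactif}
(\R_{\max}-\R_c)\sqrt{k-k_c}\le k_c\,\sigma\,.
\end{equation}

\subsection{Given the DF and the mean distance}

Another accessible property of the EFF is the mean distance of the charge from the center. Since $\int_0^\infty dy\,[1-J_0(y)]/y^2=1$,
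\begin{equation}
\av{b}_E=\int_0^\infty d\Delta\,\frac{1-F(\Delta^2)}{\Delta^2}\,.
\end{equation}
Within $\C_\nu$, it fixes
\begin{equation}
\eta:=\frac{\av{w_1\sqrt s}^2}{\av{w_2s}}
=\frac{3\nu\,\Gamma^2(\nu)}{2\,\Gamma^2(\nu+\frac12)}\,\frac{\av{b}_E^2}{r_E^2}\,.
\end{equation}
For $t>\R_{\max}$, the function $g_t$ is negative everywhere. With $\av{w_2s}=1$, the Cauchy-Schwarz inequality reads $\eta\le\av{|g_t|s}\av{w_1^2/|g_t|}$, that is,
\begin{equation}
\label{eq:upper}
\R_0\le t-\frac{\eta}{G(t)}\,,\qquad G(t):=\av{\frac{w_1^2}{|g_t|}}.
\end{equation}

Optimized over $t$, this bound is also sharp. Equality holds for $\sqrt s\propto w_1/|g_t|$, understood as a limit of narrow distributions if $\nu=\infty$. As $t\to\infty$, this profile gives $\eta\to\av{w_1^2/w_2}$, the largest possible value. As $\epsilon=t-\R_{\max}\to0$, the double zero of $g_{\R_{\max}}$ makes $G\sim\epsilon^{-1/2}$ and $\av{w_2w_1^2/g_t^2}\sim\epsilon^{-3/2}$, so that $\eta\to0$. By continuity, every intermediate $\eta$ has a saturating profile.

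\subsection{Given the form factors}
\label{sec:EFF}

Let us now leave the DF free and prescribe the flavor form factors $F^i=\av{J_0(\Delta b_i)}$, $i=q,\hb$. Define the lengths $\ell_q=\xb\sqrt s$ and $\ell_{\hb}=x\sqrt s$. Each $F^i$ determines the distribution of $b_i=2\ell_i\sqrt{Z_\nu}$. It also determines that of $\ell_i$, because the characteristic function of $\ln Z_\nu$, $\nu^{-i\omega}\Gamma(\nu+i\omega)/\Gamma(\nu)$, has no zeros. We assume that these distributions have densities, and denote by $\lambda_i(u)$ the value that $\ell_i$ exceeds with probability $u$.

The map $(x,s)\to(\ell_q,\ell_{\hb})$ is one-to-one onto the positive quadrant, with $x=\ell_{\hb}/(\ell_q+\ell_{\hb})$. Choosing a LFWF with the given form factors therefore amounts to choosing how $\ell_q$ and $\ell_{\hb}$ are correlated. Since $r_M^2=6\av{\ell_q\ell_{\hb}}$, the exact range is
\begin{equation}
\label{eq:EFFrange}
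\int_0^1\!du\,\lambda_q(u)\lambda_{\hb}(1-u)\le\frac{r_M^2}{6}\le\int_0^1\!du\,\lambda_q(u)\lambda_{\hb}(u)\,.
\end{equation}
Moreover, the same two pairings respectively minimize and maximize all the moments $\av{b^n}_M$ with $n\ge1$.

The proof uses the Hoeffding-Fr\'echet argument\,\cite{Hoeffding,Cambanis}. Up to a fixed factor, $\av{b^n}_M$ is the average of $\Phi_n(\ell_q,\ell_{\hb})$, where
\begin{equation}
\Phi_n(y,y')=\frac{y'y^n+y\,y'^{\,n}}{y+y'}\,.
\end{equation}
This function vanishes on both axes, and for $n\ge1$
\begin{equation}
\partial_y\partial_{y'}\Phi_n=\frac{n(y^n+y'^{\,n})}{(y+y')^2}-\frac{(y-y')(y^n-y'^{\,n})}{(y+y')^3}>0\,.
\end{equation}
Hence $\av{\Phi_n}$ is the integral of a positive weight times the probability that both $\ell_q>y$ and $\ell_{\hb}>y'$. If these two events have probabilities $p$ and $p'$, the joint one lies between $[p+p'-1]_+$ and $\min(p,p')$. The extremes are reached, for all $y$ and $y'$ at once, by the pairings in Eq.\,\eqref{eq:EFFrange}.

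To approach either end with regular densities, divide the range of $u$ into $N$ equal cells and draw the two lengths independently within each pair of matched cells. This preserves both form factors, and $r_M^2$ converges to the end point as $N\to\infty$. Mixtures of the two constructions give all intermediate values.

Applying the Cauchy-Schwarz inequality to the upper end, one gets a relation among radii that holds for any LFWF:
\begin{equation}
\label{eq:geom}
r_M^2\le r_E^q\,r_E^{\hb}\,.
\end{equation}

\subsection{The ERS as the extremal case}
\label{sec:rigid}

In the minimizing pairing, the momentum fraction is
\begin{equation}
\label{eq:rigid}
X(u)=\frac{\lambda_{\hb}(1-u)}{\lambda_q(u)+\lambda_{\hb}(1-u)}\,.
\end{equation}
This increases strictly with $u$, so $s$ is a function of $x$. For $\nu=1$, we have thus arrived at the ERS, Eq.\,\eqref{eq:ERS}, with decreasing profile functions, $U=X^{-1}$ and $\hat\phi^q(x)=\lambda_q^2(U(x))$.

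Conversely, take any ERS wave function whose two profile functions decrease. Then $\ell_q$ decreases with $x$ and $\ell_{\hb}$ increases. Because $u=U(x)$ is uniformly distributed, it follows that $\ell_q=\lambda_q(u)$ and $\ell_{\hb}=\lambda_{\hb}(1-u)$, so Eq.\,\eqref{eq:rigid} holds.

Two conclusions follow. First, an ERS with decreasing profiles has the smallest mass radius, and the smallest $\av{b^n}_M$ for all $n\ge1$, among all LFWFs in $\C_1$ that share its form factors. This applies to the light-meson results of Ref.\,\cite{ERS}, where $\hat\phi\propto\xb^2$. Second, such an ERS has no freedom left once the form factors are known: they determine the profile functions and the DF itself.

\section{Special cases}
\label{sec:cases}

This section concerns isospin-symmetric systems. With $z:=(1-2x)^2$, one has $4x\xb=1-z$, $4w_2=1+z$ and $16w_4=1+6z+z^2$. In terms of $I_n:=\av{z^n/(1+6z+z^2)}$, the constants of Eq.\,\eqref{eq:closed} are
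\begin{gather}
k_c=(1-4I_1)^{-1}\,,\qquad \R_c=k_c\,(2I_0+6I_1-1)\,,\nonumber\\
\sigma^2=1-8I_1-\R_c^2/k_c\,.
\end{gather}
For a polynomial DF, the $I_n$ are linear combinations of $j_n:=\int_0^1dy\,y^{2n}/(1+6y^2+y^4)$, which obey
\begin{equation}
j_{0,1}=\frac{\pi(\sqrt2\pm1)}{16}\,,\quad j_{n+2}+6j_{n+1}+j_n=\frac{1}{2n+1}\,.
\end{equation}
Table\,\ref{tab:constants} lists the values used below.

\begin{table}[t]
\caption{Constants in Eq.\,\eqref{eq:closed}. The pion row uses the central values in Eq.\,\eqref{eq:pionDF}.\label{tab:constants}}
\begin{tabular}{l|cc|ccc}
\hline
DF & $I_0$ & $I_1$ & $k_c$ & $\R_c$ & $\sigma$\\
\hline
flat-top & 0.47403 & 0.08133 & 1.4822 & 0.6463 & 0.2599\\
scale-free & 0.65504 & 0.05520 & 1.2834 & 0.8230 & 0.1748\\
$\pi$ & 0.58886 & 0.06514 & 1.3523 & 0.7689 & 0.2044\\
\hline
\end{tabular}
\end{table}

\subsection{Flat-top and scale-free DFs}

For $q(x)=1$, the factorized Gaussian has $k=9/5$ and $\R_0=1/2$. For $q(x)=30x^2\xb^2$, it has $k=35/24$ and $\R_0=3/4$. At these curvatures, the lower end of Eq.\,\eqref{eq:closed} is within $10^{-3}$ of $1/2$ and $3/4$, respectively. The familiar values thus reappear as lower bounds on all of $\C_1$, factorized or not.

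Larger curvatures permit smaller ratios. The scale-free DF has $\av{z^{n+1}}/\av{z^n}=(2n+1)/(2n+7)$, so the ERS with $s\propto z^n$ gives
\begin{equation}
\R_0=\frac{3}{2n+4}\,.
\end{equation}
This violates Eq.\,\eqref{eq:old} for every $n>1$, although the DF is bell shaped and all transverse moments are finite.

\subsection{Infinitely heavy systems}

Setting $t=1$ in Eq.\,\eqref{eq:main}, and noting that $D_-(1)=4I_2\le4\av{z^2}$, we find
\begin{equation}
1-2\sqrt{k\av{(1-2x)^4}}\le\R_0\le1\,.
\end{equation}
Hence $\R_0\to1$ whenever the DF tends to $\delta(x-1/2)$ and the curvature $\kappa$ stays bounded. This limit, observed in models\,\cite{ERS,Xu26}, is independent of the form of the LFWF.

\subsection{Monopole form factor}

Take $F=1/(1+\Delta^2/m^2)=\int_0^1du\,u^{\Delta^2/m^2}$. In $\C_1$, this means $\lambda^2(u)=-\ln u/m^2$. For any DF and any $m$, Eq.\,\eqref{eq:EFFrange} then yields
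\begin{equation}
\label{eq:mono}
\R_0\ge\int_0^1du\,\sqrt{\ln u\,\ln(1-u)}\approx0.582\,.
\end{equation}
The minimizer has $\hat\phi(x)=-\ln U(x)/m^2$, which is the holographic form of Refs.\,\cite{deTeramond,Wang}. There, $U$ is a free function. Here, the two-body overlap selects a single one,
\begin{equation}
U^{-1}(u)=\left[1+\sqrt{\ln u/\ln(1-u)}\,\right]^{-1}.
\end{equation}
This DF has no parameters. Its second moment, $\av{x^2}\approx0.306$, is close to the value $0.300(4)$ quoted for the pion in Ref.\,\cite{ERS}. Its end-point falloff is linear up to a logarithm, however, rather than quadratic.

\section{Pseudoscalar mesons}
\label{sec:mesons}

\subsection{The pion}

We adopt the hadron-scale DF of Ref.\,\cite{ERS},
\begin{equation}
\label{eq:pionDF}
q_\pi(x)=30x^2\xb^2\Big[1+\sum_{j=2,4}a_jC_j^{5/2}(1-2x)\Big],
\end{equation}
with $a_2=0.112(28)$ and $a_4=0.018(8)$. Central values are used unless stated otherwise. The factorized Gaussian built on this DF has $\kappa=\av{x^4}/\av{x^2}^2\approx1.58$. The physical curvature is larger, which leaves room for other values of $\R_0$.

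Consider first a monopole EFF. For $\nu=1,2,\infty$, it has
\begin{equation}
k=2,\ \tfrac83,\ 4\,;\qquad \eta=\tfrac{\pi}{4},\ \tfrac{2\pi}{9},\ \tfrac{\pi^2}{16}\,.
\end{equation}
Lower bounds follow from Eq.\,\eqref{eq:closed}, which by Eq.\,\eqref{eq:exactif} is exact for $k\le2.78$. Upper bounds follow from Eq.\,\eqref{eq:upper} at $t=7/5$, $6/5$ and $11/10$, where the elementary integral $G(t)$ equals $1.488$, $2.467$ and $3.926$. The results appear in Table\,\ref{tab:pion}. In both $\C_1$ and $\C_2$, the interval lies strictly inside Eq.\,\eqref{eq:old} although factorization has been dropped. In $\C_1$, its width is almost halved.

\begin{table}[t]
\caption{Bounds for the pion with the DF of Eq.\,\eqref{eq:pionDF}, rounded outward. The dispersive input is Eq.\,\eqref{eq:disp}.\label{tab:pion}}
\begin{tabular}{l|c|cc}
\hline
 & monopole & \multicolumn{2}{c}{dispersive input}\\
LFWF & $\R_0$ & $\R_0$ & $r_M/\mathrm{fm}$\\
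\hline
$\C_1$ & $[0.60,\,0.88]$ & $\ge0.55$ & $\ge0.48$\\
$\C_2$ & $[0.53,\,0.92]$ & $\ge0.48$ & $\ge0.45$\\
any two-body & $[0.43,\,0.95]$ & $\ge0.39$ & $\ge0.40$\\
\hline
\end{tabular}
\end{table}

No parametrization of the EFF is needed for the lower bounds. The dispersive analyses of Ref.\,\cite{Anant} give
\begin{equation}
\label{eq:disp}
r_E^2\ge0.42\,\mathrm{fm}^2\,,\qquad c\le4.0\,\mathrm{GeV}^{-4}\,,
\end{equation}
whence $\kappa\le2.48$. The entries for $\C_1$ and $\C_2$ again follow from Eq.\,\eqref{eq:closed}. For an arbitrary LFWF, Eq.\,\eqref{eq:main} can be written as
\begin{equation}
r_M^2\ge t\,r_E^2-12\sqrt{c\,D_-(t)}\,.
\end{equation}
Choosing $t=4/5$, for which $D_-=0.0329$, we obtain
\begin{equation}
\label{eq:rM}
r_M^\pi>0.40\,\mathrm{fm}\,.
\end{equation}
Raising both $a_2$ and $a_4$ by their uncertainties gives $D_-(4/5)=0.0366$ and $r_M^\pi>0.39$\,fm.

The values of Refs.\,\cite{Xu23,ERS} satisfy all these bounds. The radius extracted from $\gamma^*\gamma\to\pi^0\pi^0$, $0.32$--$0.39$\,fm\,\cite{Kumano}, does not. Reference\,\cite{Xu23} noted its conflict with Eq.\,\eqref{eq:old}, but that might have been an artifact of factorization. Equation\,\eqref{eq:rM} shows that no two-body LFWF with this DF removes it. The same holds, by a narrow margin, for the tensor-dominance value $\sqrt6/m_{f_2}\approx0.38$\,fm\,\cite{Broniowski}. Confirmation of so small a radius would require a broader DF, or physics beyond the overlap in Eq.\,\eqref{eq:overlap}, such as additional partons or structure in the dressed-quark currents.

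\subsection{Open-flavor mesons}

For the kaon, isospin symmetry expresses the flavor radii through the mean-square charge radii of the charged and neutral states, $r_+^2$ and $r_0^2$. Equation\,\eqref{eq:geom} becomes
\begin{equation}
(r_M^K)^4\le(r_+^2-r_0^2)\,(r_+^2+2r_0^2)\,,
\end{equation}
which involves no DF at all. With $r_+=0.560(31)$\,fm and $r_0^2=-0.077(10)\,\mathrm{fm}^2$\,\cite{PDG},
\begin{equation}
r_M^K\le0.50(4)\,\mathrm{fm}\,,\qquad \R_0^{K^+}\le0.80(5)\,,
\end{equation}
where the errors are those of the bounds. The ERS prediction, $r_M^K=0.47(2)$\,fm\,\cite{ERS}, lies just below this ceiling.

For $D^+=c\bar d$, with $y:=r_E^c/r_E^{\bar d}$, the same inequality reads
\begin{equation}
\R_0^{D^+}\le\frac{3y}{1+2y^2}\,.
\end{equation}
The flavor ratio $y^2\approx0.15$ found in Ref.\,\cite{ERS} implies $\R_0^{D^+}\le0.90$. As the heavy quark becomes static, $y\to0$ and $\R_0$ is forced to zero. This is the opposite of the quarkonium limit.

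\section{Summary}
\label{sec:summary}

We have determined what the two-body overlap representation implies for the mass distribution of a pseudoscalar meson when no form is assumed for its wave function. The DF and the first two derivatives of the EFF confine $\R_0$ to the interval in Eq.\,\eqref{eq:main}, and every interior point of that interval is realized. The flavor form factors alone confine it to the range in Eq.\,\eqref{eq:EFFrange}. Among superpositions of Gaussians, the lower end of that range is the ERS with decreasing profiles. In isospin-symmetric systems, the greater concentration of mass holds at every distance and for every LFWF, Eq.\,\eqref{eq:local}. For unequal flavors, any exception is limited by Eq.\,\eqref{eq:excess}.

These are statements about the hadron-scale two-body picture, not about full QCD, and that is what makes Eq.\,\eqref{eq:rM} a test of the picture. Each range is optimal for its own inputs, among normalizable LFWFs on which no dynamical equation is imposed. We have not determined the exact range when the complete DF and the complete EFF are prescribed together. It is contained in the intersection of the ranges found here and may be narrower.

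\end{document}
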